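# Equational Fields are Separably Closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela showed that free groups are stable but not equational. We adapt his example to fields, and prove that every infinite field that is interpretable in an equational theory is separably closed. This establishes the stable fields conjecture for equational theories, and shows that an infinite field is equational if and only if it is separably closed. The same method shows that fields in simple theories whose forking is witnessed by equations are bounded, and that equations of exponent sum one are generically solvable in connected equational groups.

---

Sela proved that non-abelian free groups and non-elementary torsion-free hyperbolic groups are stable [Se1] and not equational [Se2]. Thus a natural stable structure may fail to have the Noetherian behavior that is familiar from algebraic geometry. For fields, the *stable fields conjecture* asserts that every infinite stable field is separably closed. Separably closed fields are equational ([Sr], [MP-Zi1]), so the conjecture is the conjunction of two statements: that stable fields are equational, and that infinite equational fields are separably closed.

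In this note we prove the second statement, allowing arbitrary additional structure on the field. We do not address the first statement, which is now equivalent to the conjecture. We do show that every counterexample has an existential set that fails to be a Boolean combination of equations, for the same reason as Sela's set in a free group.

A formula $\delta(x;y)$ is an *equation* in the sense of Srour [Pi-Sr] if there is a finite bound on the lengths of the strictly decreasing chains of finite intersections of sets $\delta(x;b)$. A theory is *equational* if every formula $\varphi(x;y)$ is equivalent to a Boolean combination of equations. Equational theories are stable, and remain equational when parameters are named. The first stable theory that is not equational was constructed by Hrushovski and Srour [Hr-Sr].

The stable fields conjecture is known for $\omega$-stable fields [Ma], superstable fields [Ch-Sh], fields whose generic type has weight one [Kr-Pi], large fields [JTWY], and strongly stable fields [Jo-Ye]. Recently Conant, Freitag, Terry and Ye proved it in positive characteristic [CFTY]. Hence the new content of theorem 1 is in characteristic zero, although the proof is the same in all characteristics. It makes no assumption on ranks, weights or rational points.

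The argument starts from the pairs $q=s^{10}u$, $p=u^{-1}t^{-9}$ of [Se2]. The product $qp$ is not generic when $s$ and $t$ are independent generics, but it becomes generic when $s=t$. Müller and Sklinos [Mu-Sk] turned this into a criterion on types, which is treated in terms of cycles of types in [MP-Zi2]. We replace the word $s^{10}t^{-9}$ by a polynomial map that degenerates to the identity, and the element $u$ by a tuple of generic masks. The masking identities are borrowed from secure computation ([Be], [FKN], [Ki]). Playing rescalings of an étale image against the uniqueness of the generic type comes from [JTWY], and the use of characteristic polynomials follows [Pi-Wa].

**Theorem 1.** *An infinite field that is interpretable in an equational theory is separably closed.*

*Proof.* For later use, we prove most of the intermediate statements for a complete simple theory $T$. We work in a monster model, with imaginaries. Parameter sets and models $M$ are small, and independence is forking independence. The parameters that define the groups and fields under discussion are named. We write $K$ for an infinite interpretable field, evaluated in the monster model. This is harmless, since being separably closed is a first order property.

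We use the following standard properties of generic elements in interpretable groups (see [Pi1] and chapter 4 of [Wa], and chapter 5 of [Po] for the stable case).

- **(G1)** There are generic elements over every set $A$. If $A\subset B$, then $g$ is generic over $B$ if and only if it is generic over $A$ and independent from $B$ over $A$.
- **(G2)** Genericity over $A$ is preserved by inversion, by left and right translation by elements definable over $A$, and by $A$-definable automorphisms.
- **(G3)** A pair $(g,h)$ is generic in $G\times H$ over $A$ if and only if $g$ is generic over $A$ and $h$ is generic over $Ag$.
- **(G4)** If $T$ is stable, a connected group has a unique generic type over every set, and so do its finite powers. The additive group of an infinite stable field is connected.

For tuples and matrices over $K$, genericity always refers to the additive group. A generic element of $K$ is not algebraic over the base. So by (G3), a generic tuple over $M$ is not a zero of any non-zero polynomial with coefficients in $M$.

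We start with the way in which equations constrain independence.

**Lemma 2.** *Let $(x_i,y_i)_{i<\omega}$ be an indiscernible sequence over a model $M$, and let $\delta(x;y)$ be an equation with parameters in $M$.*

1. *If $\delta(x_0;y_1)$ holds, then $\delta(x_0;y_0)$ holds.*
2. *If $T$ is stable, and $x_0$ and $y_0$ are independent over $M$, then the converse is true as well.*

*Proof.* If (1) fails, then $\delta(x_i;y_j)$ holds for all $i<j$, and fails for $i=j$. For every $N$, the sets defined by $\bigwedge_{j=k}^{N}\delta(x;y_j)$, for $k=N,N-1,\dots,0$, then form a strictly decreasing chain, since $x_k$ is lost when $y_k$ is added. This contradicts the assumption that $\delta$ is an equation.

For (2), let $(x'_i,y'_i)_{i<\omega}$ be a Morley sequence in $\operatorname{tp}(x_0,y_1/M)$. The tuples $x'_0$ and $y'_1$ are independent over $M$, and have the same types over $M$ as $x_0$ and $y_0$ respectively. Types over models are stationary, so $\operatorname{tp}(x'_0,y'_1/M)=\operatorname{tp}(x_0,y_0/M)$. Hence, if $\delta(x_0;y_0)$ holds, so does $\delta(x'_0;y'_1)$. By (1) we get $\delta(x'_0;y'_0)$, and therefore $\delta(x_0;y_1)$. ∎

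We say that $T$ has *open independence* if for every model $M$, and every $M$-indiscernible sequence $(x_i,y_i)_{i<\omega}$ of pairs of finite imaginary tuples,
$$x_0,\,y_0 \text{ independent over } M\quad\Longrightarrow\quad x_0,\,y_1 \text{ independent over } M .$$

**Lemma 3.** *To verify open independence it suffices to consider real tuples. Every equational theory has open independence.*

*Proof.* Let $(x_i,y_i)$ be an $M$-indiscernible sequence of imaginaries, with $x_0$ and $y_0$ independent over $M$. Choose a finite real tuple $\tilde x$ over which $x_0$ is definable, independent from $y_0$ over $Mx_0$. Then choose a finite real tuple $\tilde y$ over which $y_0$ is definable, independent from $\tilde x$ over $My_0$. By transitivity, $\tilde x$ and $\tilde y$ are independent over $M$.

Extend each $(x_i,y_i)$ to a realization $(x_i,y_i,\tilde x_i,\tilde y_i)$ of $\operatorname{tp}(x_0,y_0,\tilde x,\tilde y/M)$. By Ramsey's theorem and compactness, we may assume that the extended sequence is $M$-indiscernible. If $\tilde x_0$ and $\tilde y_1$ are independent over $M$, so are $x_0$ and $y_1$. This proves the first claim.

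Suppose that $T$ is equational, and that the tuples are real. By lemma 2, the pairs $(x_0,y_0)$ and $(x_0,y_1)$ satisfy the same equations over $M$. Hence they have the same type over $M$, and the second pair is independent. ∎

The next lemma converts the genericity of the value of a polynomial map into the independence of two tuples, each of which depends on only one of the two arguments. Given $n$ and $m$, let $x=(A,\alpha)$ consist of an $n\times m$ matrix and a vector in $K^n$, and let $y=(b,\beta)\in K^m\times K^n$. We set
$$Z(x,y)\;=\;Ab-\alpha-\beta\;\in K^n .$$

**Lemma 4.** *Let $P:K^k\times K^l\to K^n$ be a polynomial map. There is an integer $m$ with the following property. For every model $M$ that contains the coefficients of $P$, and every $M$-indiscernible sequence $(a_i,b_i)_{i<\omega}$ in $K^k\times K^l$, there is an $M$-indiscernible sequence $(x_i,y_i)_{i<\omega}$ such that for all $i,j$:*

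1. *$Z(x_i,y_j)=P(a_i,b_j)$.*
2. *$x_i$ and $y_j$ are independent over $M$ if and only if $P(a_i,b_j)$ is generic over $M$.*

*In particular, if $T$ has open independence and $P(a_0,b_0)$ is generic over $M$, then $P(a_0,b_1)$ is generic over $M$.*

*Proof.* Write $P(a,b)=U(a)V(b)$, where $V(b)\in K^m$ is a column of monomials in $b$, and $U(a)$ is an $n\times m$ matrix of polynomials in $a$. Let $U_i=U(a_i)$ and $V_j=V(b_j)$, and let $I$ denote the given sequence.

We choose a mask $c=(R,r,\rho)$, where $R$ is an $n\times m$ matrix, $r\in K^m$ and $\rho\in K^n$. We take it to realize, over $MI$, a coheir of a generic type over $M$. A coheir does not fork over $M$, so $c$ is generic over $MI$. A coheir does not split over $M$, so $I$ is indiscernible over $Mc$. We set
$$x_i=(A_i,\alpha_i)=(U_i+R,\;\;U_ir+\rho),\qquad y_j=(b'_j,\beta_j)=(V_j+r,\;\;RV_j+Rr-\rho).$$
The sequence $(x_i,y_i)$ is $M$-indiscernible, and
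$$A_ib'_j\;=\;U_iV_j+U_ir+RV_j+Rr\;=\;P(a_i,b_j)+\alpha_i+\beta_j ,$$
which proves (1).

Fix $i,j$, and let $z=P(a_i,b_j)$. By (G2) and (G3), $A_i$ is generic over $MI$, $b'_j$ is generic over $MIR$, and each of $\alpha_i$ and $\beta_j$ is generic over $MIRr$. Hence both triples $(A_i,b'_j,\alpha_i)$ and $(A_i,b'_j,\beta_j)$ are generic over $MI$. In particular $x_i$ is generic over $M$, and so is $y_j$.

Let $e=(A_i,b'_j,\alpha_i)$. By (G1) and (G3), $x_i$ and $y_j$ are independent over $M$ if and only if $(x_i,y_j)$ is generic over $M$, that is, if and only if $\beta_j$ is generic over $Me$. Since $z=A_ib'_j-\alpha_i-\beta_j$, this holds if and only if $z$ is generic over $Me$. But $e$ is independent from $z$ over $M$, because it is generic over $MI$. So the last condition holds if and only if $z$ is generic over $M$. This proves (2), and the final claim follows from the definition of open independence. ∎

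We will apply lemma 4 to many copies of a map, that share one parameter. The next lemma lets us recover genericity over that parameter. Let $\kappa=|T|^+$.

**Lemma 5.** *Let $(d_\lambda)_{\lambda<\kappa}$ be an $M$-independent family of elements of an interpretable group, each of them generic over $M$, and let $t$ be a finite tuple. Then some $d_\lambda$ is generic over $Mt$.*

*Proof.* By local character there is a set $J\subset\kappa$, $|J|\le|T|$, such that $t$ is independent from the entire family over $Md_J$, where $d_J=(d_\mu)_{\mu\in J}$. Let $\lambda\notin J$. Then $d_\lambda$ is independent from $d_J$ over $M$, and from $t$ over $Md_J$. Hence it is independent from $t$ over $M$, and (G1) applies. ∎

The main step in the proof is a form of the inverse function theorem.

**Proposition 6.** *Suppose that $T$ has open independence. Let $f:K^n\to K^n$ be a polynomial map whose Jacobian determinant is not the zero polynomial. Then $f(K^n)$ contains a generic element over any given set of parameters.*

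*Proof.* Since $K$ is infinite, the Jacobian matrix $Df(e)$ is invertible at some $e\in K^n$. Let $M$ be a model that contains $e$, the coefficients of $f$, and the given parameters. By (G2) we may replace $f$ by the map
$$s\;\mapsto\; Df(e)^{-1}\bigl(f(e+s)-f(e)\bigr).$$
So we assume that $f(s)$ is the sum of $s$ and of terms of degree at least 2. Then $t^{-1}f(ts)$ is a polynomial map $F(t,s)$ from $K\times K^n$ to $K^n$, and
$$F(0,s)=s,\qquad t\,F(t,s)=f(ts). \tag{$*$}$$

Let $(s_\lambda)_{\lambda<\kappa}$ be an $M$-independent family of generic elements of $K^n$. Let $(u_i)_{i<\omega}$ be a sequence of distinct elements of $K$ that is indiscernible over $M$ together with all the $s_\lambda$. We set
$$t=u_0-u_1\neq 0,\qquad d_\lambda=F(t,s_\lambda).$$

For a positive integer $N$, consider the polynomial map
$$P_N(u;\,v,s_1,\dots,s_N)\;=\;\bigl(F(u-v,s_1),\dots,F(u-v,s_N)\bigr)\;\in K^{nN}.$$
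Given distinct indices $\lambda_1,\dots,\lambda_N$, we apply lemma 4 to $P_N$ and to the $M$-indiscernible sequence
$$a_i=u_i,\qquad b_i=(u_i,s_{\lambda_1},\dots,s_{\lambda_N}).$$
By $(*)$, $P_N(a_0,b_0)=(s_{\lambda_1},\dots,s_{\lambda_N})$, which is generic over $M$. Therefore $P_N(a_0,b_1)=(d_{\lambda_1},\dots,d_{\lambda_N})$ is generic over $M$.

It follows that $(d_\lambda)_{\lambda<\kappa}$ is an $M$-independent family of generic elements. By lemma 5, some $d_\lambda$ is generic over $Mt$. Multiplication by $t$ is an automorphism of $K^n$ that is definable over $t$, so $t\,d_\lambda$ is generic over $Mt$. By $(*)$, $t\,d_\lambda=f(ts_\lambda)$ lies in $f(K^n)$. ∎

It remains to find polynomial maps whose images are essentially disjoint. Let $E$ be a finite product of finite separable extensions of $K$, of dimension $n$ over $K$. We fix a basis of $E$, and identify $E$ with $K^n$ as a vector space. We also identify a monic polynomial of degree $n$ with the tuple of its $n$ lower coefficients. Let $\chi_E:K^n\to K^n$ be the polynomial map that sends $a\in E$ to the characteristic polynomial of multiplication by $a$.

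**Lemma 7.** *The Jacobian determinant of $\chi_E$ is not the zero polynomial. If $h=\chi_E(a)$ has non-zero discriminant, then $E$ is isomorphic to $K[X]/(h)$ as a $K$-algebra.*

*Proof.* Over the algebraic closure $\bar K$, the algebra $E$ becomes isomorphic to $\bar K^n$. Hence $\chi_E$ is the composition of a linear isomorphism with the map given, up to signs, by the elementary symmetric functions. The Jacobian determinant of the latter is, up to sign, the Vandermonde determinant.

If $h$ has distinct roots, then it is the minimal polynomial of $a$. So $K[a]\cong K[X]/(h)$ has dimension $n$, and is equal to $E$. ∎

We can now complete the proof of theorem 1. Suppose that $T$ is equational, and that $K$ has a separable extension $L$ of degree $n>1$. Let $E$ be the product of $n$ copies of $K$, and let $M$ be a model over which $\chi_L$ and $\chi_E$ are defined. By lemma 3, proposition 6 and lemma 7, the image of each of these maps contains a generic element over $M$. The theory is stable, so by (G4) every $h\in K^n$ that is generic over $M$ lies in both images. Such an $h$ has non-zero discriminant, so $L\cong K[X]/(h)\cong E$ by lemma 7. This is impossible, since $L$ is a field and $E$ is not. ∎

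The proof produces a specific set, which plays the role of the set $NE(p,q)$ of [Se2].

**Theorem 8.** *Let $K$ be an infinite field that is not separably closed, and let $T$ be a stable theory that interprets $K$. There is a set $NE(p,q)$, defined in $K$ by an existential formula with parameters in the language of rings, that is not a Boolean combination of equations of $T^{eq}$, even with parameters.*

*Proof.* Let $L$ and $E$ be as above. By (G4) and lemma 7, the image of one of the maps $\chi_L$, $\chi_E$ contains no generic element. We normalize this map as in the proof of proposition 6. This gives $f$ and $F$ that satisfy $(*)$, and such that $f(K^n)$ contains no generic element over a model $M_0$ that contains the coefficients. Let
$$Y_N=\Bigl\{(d_1,\dots,d_N)\in K^{nN}\;:\;\exists\, t,w_1,\dots,w_N\ \ \Bigl(t\neq0\ \wedge\ \bigwedge_{j=1}^N t\,d_j=f(w_j)\Bigr)\Bigr\}.$$

We claim that for some $N$ the set $Y_N$ contains no generic element over $M_0$. Otherwise, by (G4), every $Y_N$ contains all the generic elements. Let $(d_\lambda)_{\lambda<\kappa}$ be independent generic elements of $K^n$ over $M_0$. By compactness there is $t\ne0$ for which $t\,d_\lambda\in f(K^n)$ for every $\lambda$. By lemma 5 one of the elements $t\,d_\lambda$ is generic, a contradiction.

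We fix such an $N$, take the integer $m$ that lemma 4 provides for the map $P_N$, and define
$$NE(p,q)\quad\Longleftrightarrow\quad Z(p,q)\in Y_N .$$

Suppose that $NE(p,q)$ is a Boolean combination of equations, with parameters in a model $M\supset M_0$. Let $s=(s_1,\dots,s_N)$ be generic over $M$, and let $(u_i)$ be a sequence of distinct elements of $K$ that is indiscernible over $Ms$. Apply lemma 4 to $P_N$, with $a_i=u_i$ and $b_i=(u_i,s)$.

Then $Z(x_0,y_0)=s$ is generic, so $(x_0,y_0)\notin NE$, and $x_0$ and $y_0$ are independent over $M$. On the other hand, $(*)$ shows that $Z(x_0,y_1)\in Y_N$, with $t=u_0-u_1$ and $w_j=ts_j$. So $(x_0,y_1)\in NE$. By lemma 2, applied in $T^{eq}$, the two pairs satisfy the same equations over $M$, a contradiction. ∎

**Corollary 9.** *For an infinite field $K$, in the language of rings, the following are equivalent:*

1. *$K$ is separably closed.*
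2. *The theory of $K$ is equational.*
3. *$K$ is interpretable in an equational theory.*
4. *$K$ is stable, and every existential formula is equivalent to a Boolean combination of equations.*

*Proof.* The theory of every separably closed field is equational ([MP-Zi1], and [Sr] for finite degree of imperfection), so (1) implies (2). Clearly (2) implies (3) and (4). Theorem 1 shows that (3) implies (1), and theorem 8 shows that (4) implies (1). ∎

Proposition 6 does not require stability, and so it applies to fields in simple theories. These are conjectured to be *bounded*, that is, to have only finitely many separable extensions of each degree. Pillay and Walsberg proved this for large fields [Pi-Wa].

We say that *forking is witnessed by equations* in $T$ if the following holds (compare [Ju-Kr]). Whenever finite real tuples $a$ and $b$ are dependent over a model $M$, there is an equation $\delta(x;y)$ with parameters in $M$ such that $\delta(a;b)$ holds, and such that every realization of $\operatorname{tp}(a/M)$ that satisfies $\delta(x;b)$ is dependent with $b$ over $M$. For example, in pseudofinite fields forking is witnessed by polynomial equations.

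**Theorem 10.** *Let $T$ be a simple theory in which forking is witnessed by equations. Then every infinite field that is interpretable in $T$ is bounded. If $T$ is stable, then every such field is separably closed.*

*Proof.* We first check that $T$ has open independence. By lemma 3 we may consider an $M$-indiscernible sequence $(x_i,y_i)$ of real tuples. Suppose that $x_0$ and $y_1$ are dependent over $M$, and that the equation $\delta$ witnesses this. By lemma 2(1), $\delta(x_0;y_0)$ holds. An automorphism over $M$ that maps $y_0$ to $y_1$ maps $x_0$ to a realization of $\operatorname{tp}(x_0/M)$ that satisfies $\delta(x;y_1)$. Hence $x_0$ and $y_0$ are dependent over $M$, as required.

If $T$ is stable, the proof of theorem 1 now applies without change.

In general, suppose that the field has infinitely many separable extensions of degree $n$. These fall into infinitely many isomorphism classes. Irreducibility, separability, and the isomorphism of two extensions are first order conditions on the coefficients of the defining polynomials. So for any model $M$ there is an $M$-indiscernible sequence $(h_i)_{i<\omega}$ of monic irreducible separable polynomials of degree $n$, for which the fields $L_i=K[X]/(h_i)$ are pairwise non-isomorphic over $K$.

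Let $X_i$ be the set of polynomials with non-zero discriminant in the image of $\chi_{L_i}$. The sets $X_i$ are defined uniformly in $h_i$, and by lemma 7 they are pairwise disjoint. Hence the formula that defines $X_0$ divides over $M$. But by proposition 6 and lemma 7, $X_0$ contains an element that is generic over $Mh_0$, and therefore independent from $h_0$ over $M$. This is a contradiction. ∎

Finally, we return to groups. The proof of proposition 6 has a counterpart for word maps, which gives a generic form of the Kervaire–Laudenbach property.

**Theorem 11.** *Let $G$ be a connected group that is interpretable in an equational theory, and let $w(x,t_1,\dots,t_l)$ be a word in which the exponent sum of $x$ is $1$. Then for every generic tuple $(t_1,\dots,t_l,g)\in G^{l+1}$, the equation $w(x,t_1,\dots,t_l)=g$ has a solution in $G$.*

To prove the theorem we replace lemma 4 by the following statement.

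**Lemma 12.** *Suppose that $T$ has open independence, and let $H$ be an interpretable group. For $a,b\in H^m$, let $W(a,b)=a^{(1)}b^{(1)}\cdots a^{(m)}b^{(m)}$ be the alternating product of their coordinates. Let $(a_i,b_i)_{i<\omega}$ be an $M$-indiscernible sequence in $H^m\times H^m$. If $W(a_0,b_0)$ is generic over $M$, so is $W(a_0,b_1)$.*

*Proof.* Let $I$ denote the sequence. As in lemma 4, choose $c=(c_1,\dots,c_{2m-1})\in H^{2m-1}$ generic over $MI$, so that $I$ is indiscernible over $Mc$. Put $c_0=c_{2m}=1$, and define $x_i,y_j\in H^m$ by
$$x_i^{(k)}=c_{2k-2}^{-1}\,a_i^{(k)}\,c_{2k-1},\qquad y_j^{(k)}=c_{2k-1}^{-1}\,b_j^{(k)}\,c_{2k}.$$
The sequence $(x_i,y_i)$ is $M$-indiscernible, and $W(x_i,y_j)=W(a_i,b_j)$.

Fix $i,j$, and let $e_1,\dots,e_{2m}$ be the successive factors of $W(x_i,y_j)$. For $k<2m$, the factor $e_k$ is generic over $MIc_1\cdots c_{k-1}$. Hence $e=(e_1,\dots,e_{2m-1})$ is generic over $MI$. Reading the product from the right, $(e_2,\dots,e_{2m})$ is generic over $MI$ as well. So each of $x_i$ and $y_j$ is generic over $M$.

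It follows that $x_i$ and $y_j$ are independent over $M$ if and only if $e_{2m}$ is generic over $Me$, that is, if and only if $W(a_i,b_j)$ is generic over $Me$. Since $e$ is independent from $I$ over $M$, this holds if and only if $W(a_i,b_j)$ is generic over $M$. The lemma now follows from open independence. ∎

*Proof of theorem 11.* Fix a model $M$. Let $(s_\lambda)_{\lambda<\kappa}$ be independent generic elements of $G$ over $M$. Let $(u_i)_{i<\omega}$ be a Morley sequence of the generic type of $G^l$ over $M$ together with all the $s_\lambda$. Then $t=u_0^{-1}u_1$ is generic in $G^l$ over $M$. We set $d_\lambda=w(s_\lambda,t)$.

After inserting trivial factors, $w(s,u^{-1}v)$ is an alternating product of words in $u$ and words in $(v,s)$. Given distinct indices $\lambda_1,\dots,\lambda_N$, the tuple $\bigl(w(s_{\lambda_k},u_i^{-1}u_j)\bigr)_{k\le N}$ can therefore be written as $W(a_i,b_j)$ in the group $H=G^N$, for an $M$-indiscernible sequence $(a_i,b_i)$.

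Since $w(s,1)=s$, the value $W(a_0,b_0)=(s_{\lambda_1},\dots,s_{\lambda_N})$ is generic over $M$. By lemmas 3 and 12, so is $(d_{\lambda_1},\dots,d_{\lambda_N})$. By lemma 5, some $d_\lambda$ is generic over $Mt$. Thus the equation has a solution for the generic tuple $(t,d_\lambda)$. By (G4), it has a solution for every generic tuple. ∎

Sela's theorem for free groups corresponds to the word $w=x^{10}(xt)^{-9}$. A non-abelian free group is connected, and a basis $(t,g)$ of $F_2$ is a generic pair [Pi2]. If $w(x,t)=g$ had a solution in $F_2$, then $x$ and $xt$ would generate $F_2$, and hence form a basis. This is impossible, since the word $u^{10}v^{-9}$ is not primitive in the free group on $u,v$.
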